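# Semi-parametric regression for time series: Efficient estimation without mixing rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Mammen and Park constructed an efficient estimator of the parametric part of the partially linear additive model from independent observations, and conjectured an extension to time series. We prove such an extension for stationary ergodic processes under an asymptotic non-singularity condition, which needs no mixing rate and is automatic for autoregressions. The errors need no moments. They may have an unknown asymmetric density, or a symmetric conditional density that depends on the entire past in an unknown way. The additive components need only Sobolev smoothness above $1/2$. We also show that this threshold is exact, that ergodicity alone is not enough, and that our condition on the marginal law of the covariates is the weakest possible.

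## 1. Introduction

An additive structure in the nonparametric part of a partially linear model increases the information about its parametric part. Yu, Mammen and Park [21] calculated this information for independent observations and, in their Theorem 5, gave an estimator that attains the resulting bound. They expected the same to hold for time series whose covariates contain past responses. In this paper we prove this, under conditions that are much weaker than theirs even for independent data, and we show where the assertion stops being true.

Suppose that $(Y_t,X_t,Z_t)$, $1\le t\le n$, is a stretch of a stationary process with $X_t\in\mathbb R^p$, $Z_t\in\mathbb R^d$ and
$$Y_t=X_t^\top\beta+m(Z_t)+\epsilon_t,\qquad m(z)=m_0+m_1(z_1)+\cdots+m_d(z_d).\tag{1}$$
The theorem in [21] requires errors that are both symmetric and independent of the covariates, with a moment of order above $5/2$. It also requires an exponential moment for $X-E(X|Z)$, smooth pairwise densities of $Z$ bounded away from zero and infinity, and two derivatives for $m$ and for the additive projection of $X$. Our main result, Theorem 4, attains the bound with a different estimator and goes further in three ways.

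- **Dependence.** Responses may feed back into later covariates. Our dependence condition holds for $\beta$-mixing processes at any rate, and whenever $Z_t$ consists of lagged responses.
- **Errors.** Either symmetry or independence may be dropped. In the second case the conditional error density may be any measurable function of the covariates and the infinite past, and we do as well as if it were known.
- **Smoothness.** One estimator serves all Sobolev orders above $1/2$. No smoothness is asked of the design or of the projection of $X$.

Theorem 5 gives the corresponding impossibility results.

Efficient estimation with independent data and $d=1$ was studied by Cuzick [4], Schick [18] and Bhattacharya and Zhao [1]. For time series, Drost, Klaassen and Werker [6] and Koul and Schick [12] treated parametric means. The closest work is Schick [19], on a semi-parametric autoregression with one unknown function. Hodgson [11] considered a location parameter with conditionally symmetric errors. Gao, Lu and Tjøstheim [7] obtained $\sqrt n$-consistent estimators in additive models under mixing-rate conditions, without adapting to the error density. Feedback is known to bias least squares with many regressors [16]. Lin, Khamaru and Wainwright [14] handled feedback in partially linear models when the conditional law of $X_t$ is known. Our weights draw on online decorrelation [5] and on balancing [10].

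## 2. Semi-parametric efficiency

Write $W_t=(X_t,Z_t)$ and $\mu_t=X_t^\top\beta+m(Z_t)$. Let $O_t=(W_s,Y_s)_{s\le t}$ be the history, let $\mathcal F_t=\sigma(O_{t-1},W_t)$, and let $E_t$ denote expectation given $\mathcal F_t$.

Throughout, $(W_t,Y_t)_{t\in\mathbb Z}$ is strictly stationary and ergodic, and $\epsilon_t$ has an absolutely continuous density $g_t$ given $\mathcal F_t$. With $\varphi_t=g_t'/g_t$ and $I_t=\int\varphi_t^2g_t$, we assume $EI_0(1+|X_0|^2)<\infty$. Let $P^*$ be the probability with density $I_0/EI_0$ with respect to $P$. It is equivalent to $P$, and equals $P$ if $g_t$ is non-random.

Let $\mathcal A$ consist of the functions $c+\sum_jf_j(z_j)$ with smooth, compactly supported $f_j$, and let $\mathcal H$ be its closure in $L_2(P^*)$. A change of $(\beta,m)$ in the direction $(h,f)$ has score $-\{h^\top X_t+f(Z_t)\}\varphi_t(\epsilon_t)$. Its variance is smallest at $f=-h^\top\eta$, where $\eta$ is the coordinatewise $L_2(P^*)$-projection of $X_0$ onto $\mathcal H$. This suggests the information matrix
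$$\mathcal I=E\,I_0V_0V_0^\top,\qquad V_t=X_t-\eta(Z_t),\tag{2}$$
which we assume throughout to be positive definite.

For a rigorous statement, take $h\in\mathbb R^p$ and $f\in\mathcal A$, and put $\delta_t=h^\top X_t+f(Z_t)$. Let $P_{n,h,f}$ be the law of $O_n$ obtained by shifting the conditional law of $Y_t$ by $\delta_t/\sqrt n$ for $1\le t\le n$. The law of $O_0$ and the conditional laws of $W_t$ given $O_{t-1}$ are kept fixed. An estimator $T_n$ is *regular* if $\sqrt n(T_n-\beta)-h$ has the same limit law under all these sequences.

**Theorem 1.** *The limit law of a regular estimator is the convolution of $N(0,\mathcal I^{-1})$ with another law. An estimator that satisfies*
$$\sqrt n(T_n-\beta)=-\mathcal I^{-1}n^{-1/2}\sum_{t=1}^nV_t\varphi_t(\epsilon_t)+o_p(1)\tag{3}$$
*is regular, with limit $N(0,\mathcal I^{-1})$.*

All proofs are given in the Appendix. In the setting of [21], (2) is the bound found there. If $m$ is unrestricted, $\eta$ is replaced by $\bar\eta(Z_0)=E^*(X_0|Z_0)$, and the information decreases by $EI_0(\bar\eta-\eta)(\bar\eta-\eta)^\top$. This is the gain from additivity.

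## 3. Semi-parametric efficient estimation

We first fit $\mu_t$ recursively. We then remove $m$ by sequentially computed weights, and finally adapt to the error density.

To state the conditions, let $Z'$ be a copy of $Z_0$ that is independent of the process, and define
$$\sigma_q=\sup\big\{P\{(O_0,Z_q)\in N\}:\ P\{(O_0,Z')\in N\}=0\big\}.$$
This is the mass of the part of the law of $(O_0,Z_q)$ that is singular to the product of its marginals.

Fix a non-increasing sequence $(a_k)_{k\ge0}$ with $\inf_k(k+1)^2a_k>0$. For a function on $[0,1]$ with expansion $f=\sum_kf_k\cos(\pi k\,\cdot)$, put $\|f\|_a^2=\sum_kf_k^2/a_k$. By an additive function we mean any sum of Borel functions of single coordinates.

**Assumptions A.**

- **A1.** $\inf_{q\ge1}\sigma_q=0$.
- **A2.** $E^*V_0f(Z_0)=0$ whenever $f(Z_0)\in L_2(P^*)$ is a limit in probability of additive functions of $Z_0$.
- **A3.** The $m_j$ are continuous, and $\|m_j(i+\cdot)\|_a\le C(1+|i|)^C$ for some $C$ and all $i\in\mathbb Z$.

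Since $\sigma_q$ is at most the $\beta$-mixing coefficient at lag $q$, every $\beta$-mixing process satisfies A1. Also, $\sigma_q=0$ if $Z_q$ has, given $O_0$, a density with respect to a fixed $\sigma$-finite measure. This holds with $q=r+1$ if $Z_t$ is a function of $Y_{t-1},\ldots,Y_{t-r}$, because $(Y_1,\ldots,Y_r)$ has a conditional Lebesgue density.

For $a_k=(k+1)^{-2s}$ with $0<s\le1$, $\|\cdot\|_a$ is a Sobolev norm of order $s$. The single summable choice $a_k=1/\{(k+1)\log^2(k+2)\}$ covers all Sobolev and Hölder orders above $1/2$.

**Proposition 1.** *Each of the following implies A2.*

1. *$d=1$.*
2. *Under $P^*$, each pair $(Z_{0j},Z_{0k})$, $j\neq k$, has a bounded density with respect to the product of its marginals.*
3. *The law of $Z_0$ is equivalent to a product measure, and the projection of $X_0$ onto the additive functions in $L_2(P^*)$ has components in $L_2(P^*)$.*

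By the second case, the conditions of [21] imply Assumptions A.

### 3.1. Recursive fitting

For the rest of Section 3, assume $\sum_ka_k<\infty$. Put
$$\tau=n^{-1/8}+\sum_{k\ge n^{1/4}}a_k,\qquad B=\tau^{-1/12},\qquad M=\log B,\qquad \alpha=\sqrt{n\tau}=\frac{\sqrt n}{B^6},\qquad\Lambda=\frac n{B\alpha}.$$
We take $n$ large, and $C$ denotes constants that may change from line to line. Note that $M\to\infty$ and $M^C=o(B^\kappa)$ for every $\kappa>0$. Unlabelled sums run over $1\le t\le n$.

Define the bounded $\ell_2$-valued map
$$\mathbf b(z)=\big(\sqrt{a_k}\,1\{i\le z_j<i+1\}\cos\{\pi k(z_j-i)\}\big)_{1\le j\le d,\ i\in\mathbb Z,\ k\ge0}.$$
A cosine series with finite norm $\|\cdot\|_a$ converges uniformly. Hence, for $f=m$ and for each $f\in\mathcal A$, there is a vector $\mathbf c_f$ with
$$f(z)=\mathbf c_f^\top\mathbf b(z)\quad\text{for }|z|\le M,\qquad\|\mathbf c_f\|\le M^C.\tag{4}$$

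The initial fit is an online Newton recursion [8], with a projection as in [15] and with high leverage points down-weighted as in [9]. Let $\mathbf u_t=1\{|W_t|\le M\}(X_t,\mathbf b(Z_t))$, $G_0=\alpha\,\mathrm{Id}$ and $\gamma_0=0$. At time $t$, let $\gamma_t'$ be the projection of $\gamma_{t-1}$ onto $\{\gamma:|\gamma^\top\mathbf u_t|\le B\}$ in the norm defined by $G_{t-1}$. Set
$$\hat\mu_t=\gamma_t'^\top\mathbf u_t,\qquad\hat\epsilon_t=Y_t-\hat\mu_t,\qquad v_t=\min\Big\{1,\frac{B\alpha}{n\,\mathbf u_t^\top G_{t-1}^{-1}\mathbf u_t}\Big\},$$
$$G_t=G_{t-1}+v_t1\{|Y_t|\le2B\}\mathbf u_t\mathbf u_t^\top,\qquad\gamma_t=\gamma_t'+10B^2v_t\arctan(\hat\epsilon_t)\,G_t^{-1}\mathbf u_t.$$
Write
$$J_t=1\{|W_t|\le M,\ v_t=1\},\qquad K_t=J_t1\{|Y_t|\le2B\},\qquad\Delta_t=K_t(\hat\mu_t-\mu_t).$$
The variables $\hat\mu_t$, $v_t$ and $J_t$ are $\mathcal F_t$-measurable. For the moment we assume that the errors are centered in the sense that
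$$E_t\arctan\epsilon_t=0.\tag{5}$$

**Theorem 2.** *Under A3 and (5), $\sum P(K_t=0)=o(n)$ and $E\sum\Delta_t^2\le CB^5\alpha$.*

### 3.2. Profiling with sequential weights

The following recursion is run separately for each coordinate of $X_t$, and we suppress the coordinate index. Put $\mathbf b_t=K_t\mathbf b(Z_t)$ and $A_t=\alpha\,\mathrm{Id}+\sum_{s=1}^t\mathbf b_s\mathbf b_s^\top$. Starting from $S_0=0$ and $\theta_s=0$ for $s\le0$, define
$$e_t=X_t-\theta_{t-1}^\top\mathbf b(Z_t),\qquad w_t=\Psi_t'(\hat\epsilon_t),\qquad S_t=S_{t-1}+w_t\mathbf b_t,\qquad\theta_t=\Lambda A_t^{-1}S_t.\tag{6}$$
Here $\Psi_t$ is an $\mathcal F_t$-measurable $C^2$ function that aims at the efficient score $-V_t\varphi_t$. It is specified in Section 3.3 and satisfies
$$\Psi_t=0\ \text{ if }J_t=0,\qquad\Psi_t'=0\ \text{ outside }[-M,M],\qquad(1+|e_t|)\max_{0\le r\le2}\|\Psi_t^{(r)}\|_\infty\le M^C.\tag{7}$$

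Let $\omega_t=w_t-\mathbf b_t^\top A_n^{-1}S_n$. Collecting the $p$ coordinates into vectors, our estimator is
$$\tilde\beta=\hat{\mathcal I}^{-1}\frac1n\sum\big\{\omega_t\hat\mu_t+\Psi_t(\hat\epsilon_t)\big\},\qquad\hat{\mathcal I}=\frac1n\sum\omega_tX_t^\top.\tag{8}$$

The weights $\omega_t$ nearly annihilate $m$ on every sample path. The difficulty is to show that no information is lost in doing so. The first part of the next theorem says that the recursion cannot predict $X_t$ better than $\eta(Z_t)$ does. Write $L_R(x)=\min(x^2,R^2)$.

**Theorem 3.** *Assume A1–A3, (5) and (7). Then, for each coordinate,*
$$\lim_{R\to\infty}\liminf_{n\to\infty}\frac1n\sum EI_tL_R(e_t)\ge EI_0V_0^2.\tag{9}$$
*Suppose further that, for each coordinate,*
$$\liminf_{n\to\infty}\frac1n\sum E\{2e_t\Psi_t'(\epsilon_t)-\Psi_t(\epsilon_t)^2\}\ge EI_0V_0^2,\tag{10}$$
$$\sum E_t\Psi_t(\epsilon_t)=o_p(\sqrt n).\tag{11}$$
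*Then $\hat{\mathcal I}\to\mathcal I$ in probability, and $\tilde\beta$ satisfies (3).*

### 3.3. Adapting to unknown error densities

We need only one of the following two conditions. Both are imposed in [21].

**Assumptions B.**

- **B1.** The density $g_t=g$ is non-random.
- **B2.** The density $g_t$ is almost surely symmetric about zero.

Under B2, (5) holds. Under B1, it holds after a constant is moved from $\epsilon_t$ to $m_0$, which changes neither the estimator nor (3).

We choose $\Psi_t$ by the criterion of Cox [3], which rests on the identity $\int(2\psi'-\psi^2)g_t=I_t-\int(\psi+\varphi_t)^2g_t$. Let $\mathcal D^\circ$ be a countable family of compactly supported $C^2$ functions that contains $0$ and is uniformly dense in $C_c(\mathbb R)$. Under B1, put $\mathcal D=\mathcal D^\circ$. Under B2, let $\mathcal D$ consist of the finite sums of terms
$$\{\psi(y)-\psi(-y)\}\,1\{(W_t,W_{t-1},Y_{t-1},\ldots,W_{t-k},Y_{t-k})\in D\},$$
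where $\psi\in\mathcal D^\circ$, $k\ge0$, and $D$ is a box with rational corners. We write $\psi_t(y)$ for such a sum at time $t$, and replace it by zero at the finitely many $t\ge1$ where it involves unobserved data.

Enumerate $\mathcal D$, starting with $0$. Let $\mathcal D_n$ contain those of its first $\lfloor M\rfloor$ members that vanish for $|y|>M$ and are bounded by $M$ together with two derivatives in $y$. Put $c_R(x)=L_R(x)/x$, with $c_R(0)=0$. Then $c_R(x)^2\le xc_R(x)=L_R(x)\le R^2$.

*Choice under B1.* Let $n_0=\lceil n/M\rceil$, and let $\mathbb P_0$ be the empirical law of the $\hat\epsilon_t$ with $t\le n_0$ and $J_t=1$. Let $\check\psi$ maximize $\mathbb P_0(2\psi'-\psi^2)$ over $\mathcal D_n$, and put $\hat\psi=\check\psi-\mathbb P_0\check\psi$. If there are fewer than $n_0/2$ such residuals, put $\hat\psi=0$. Take
$$\Psi_t=J_t1\{t>n_0\}\,c_M(e_t)\,\hat\psi.$$

*Choice under B2.* The candidates are $\Psi_t^{\psi,R}=J_tc_R(e_t)\psi_t$, for $\psi\in\mathcal D_n$ and integers $1\le R\le M$. Define the gain $\Gamma_t(\Psi)=2e_t\Psi'(\hat\epsilon_t)-\Psi(\hat\epsilon_t)^2$. Take for $\Psi_t$ the average of the candidates with weights proportional to $\exp\{n^{-1/2}\sum_{s=1}^{t-1}\Gamma_s(\Psi_s^{\psi,R})\}$.

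**Theorem 4.** *Assume A1–A3 with $\sum_ka_k<\infty$, and either B1 or B2. Then the corresponding estimator $\tilde\beta$ satisfies (3). In particular, it is regular and*
$$\sqrt n(\tilde\beta-\beta)\Rightarrow N(0,\mathcal I^{-1}).$$
*Moreover, $\hat{\mathcal I}\to\mathcal I$ in probability.*

## 4. Sharpness of the assumptions

Ritov and Bickel [17] showed that a finite information bound need not be attainable. This happens here if any one of the three requirements is removed. In the next theorem the errors are i.i.d. $N(0,1)$ and independent of the covariate process, so B1 and B2 both hold. We call $m$ *smooth* if its components are bounded and have bounded derivatives of all orders. No uniformity or regularity is asked of the estimators.

**Theorem 5.**

*(a) Let $\sum_ka_k=\infty$ and $p=d=1$. Consider i.i.d. covariates with $X_t\in\{-1,1\}$, with $Z_t$ having a density on $[0,1]$, and with $\mathcal I>0$. No estimator is $\sqrt n$-consistent for all such designs, all $\beta$ and all $m$ satisfying A3.*

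*(b) There is a stationary ergodic Markov chain $(X_t,Z_t)$, with $X_0$ and $Z_0$ independent and uniform on $\{-1,1\}$ and $[0,1]$, for which no estimator is $\sqrt n$-consistent for all $\beta$ and all smooth $m$.*

*(c) Let $Q$ be any law of $(X,Z)$ with $E|X|^2<\infty$ and $\mathcal I>0$ that violates A2. There is a stationary $\beta$-mixing Markov chain with marginal law $Q$ for which no estimator satisfies $\sqrt n(T_n-\beta)\Rightarrow N(0,\mathcal I^{-1})$ for all $\beta$ and all smooth $m$.*

By Theorem 4 and (a), the bound is attainable throughout the model if and only if $\sum_ka_k<\infty$. In the Sobolev scale this means $s>1/2$, with failure at $s=1/2$. By Theorem 4 and (c), it is attainable for all $\beta$-mixing designs with marginal $Q$ if and only if $Q$ satisfies A2.

Laws that violate A2 exist. Let $X$ and $Z_1$ be independent and uniform on $\{-1,1\}$ and $[0,1)$, and let $Z_2=Z_1+\xi1\{X=1\}$ modulo one, with $\xi$ irrational. Then $\eta=0$. Write $\langle\cdot\rangle$ for the fractional part, and put $f(z)=2\langle kz\rangle/\langle k\xi\rangle$ for an integer $k\ge1$. Then $X=f(Z_2)-f(Z_1)-1$ except with probability $\langle k\xi\rangle/2$, which can be arbitrarily small.

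Part (b) shows that A1 cannot be deleted; we do not claim that it is necessary for each process. Our results are asymptotic. The tuning sequences are chosen for generality, and we make no claim about finite sample performance.

## Appendix

**Proof of Theorem 1.** Put $\zeta_t=\{g_t(\epsilon_t-\delta_t/\sqrt n)/g_t(\epsilon_t)\}^{1/2}-1$ and $s^2=EI_0\delta_0^2$. The function $\sqrt{g_t}$ is absolutely continuous, with derivative $\varphi_t\sqrt{g_t}/2\in L_2$. Hence its translates are differentiable in $L_2$, and
$$\int\{\sqrt{g_t(y-u)}-\sqrt{g_t(y)}\}^2dy\le u^2I_t/4.$$
At $u=\delta_t/\sqrt n$ this integral equals $-2E_t\zeta_t$. Dominated convergence gives
$$E\{\sqrt n\zeta_t+\delta_t\varphi_t(\epsilon_t)/2\}^2\to0,\qquad E|nE_t\zeta_t+I_t\delta_t^2/8|\to0.$$
By orthogonality of martingale differences and the ergodic theorem,
$$2\sum\zeta_t=-n^{-1/2}\sum\delta_t\varphi_t(\epsilon_t)-s^2/4+o_p(1),\qquad\sum\zeta_t^2=s^2/4+o_p(1),$$
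and $\max_t|\zeta_t|=o_p(1)$. The log-likelihood ratio $2\sum\log(1+\zeta_t)$ is therefore $-n^{-1/2}\sum\delta_t\varphi_t(\epsilon_t)-s^2/2+o_p(1)$. The central limit theorem for stationary ergodic martingale differences gives local asymptotic normality.

The coordinates of $-\mathcal I^{-1}V_0\varphi_0(\epsilon_0)$ lie in the closure of the linear space of scores, and the covariance of this vector with $-\delta_0\varphi_0(\epsilon_0)$ is $h$. The assertions follow from the convolution theorem [20, Theorem 3.11.2] and Le Cam's third lemma. ∎

**Proof of Proposition 1.** We work under $P^*$. In the first case, $\mathcal H$ contains every square integrable function of $Z_0$.

In the second case, let $T:\prod_jL_2(Z_{0j})\to\mathcal H$ be the summation map. Then $T^*T$ is the identity plus a Hilbert–Schmidt operator. So $\mathcal N=\ker T$ has finite dimension, and $\|\mathbf h\|\le C\|T\mathbf h\|$ on $\mathcal N^\perp$.

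Let $f$ be as in A2 and let $\kappa>0$. Choose $\mathbf f=(f_j)$ with bounded components such that $D=\{|T\mathbf f-f|\le\kappa\}$ has probability at least $1-\kappa^2$. The sets $C_j=\{z:P^*(D^c|Z_{0j}=z)\le\kappa\}$ have probability at least $1-\kappa$. Subtract from $\mathbf f$ an element of $\mathcal N$ so as to minimize the norm of $\mathbf h=(f_j1_{C_j})_j$. Then $\mathbf h\perp\mathcal N$.

On $D'=D\cap\bigcap_j\{Z_{0j}\in C_j\}$ we have $T\mathbf h=T\mathbf f$. The definition of $C_j$ and the bound on the pairwise densities give $\|h_j1_{D'^c}\|^2\le C\kappa\|h_j\|^2$. Hence $\|1_{D'^c}T\mathbf h\|\le C\sqrt\kappa\|T\mathbf h\|$. As $\kappa\to0$, it follows first that $\|T\mathbf h\|$ stays bounded, and then that $\|T\mathbf h-f\|\to0$. Thus $f\in\mathcal H$.

In the third case, an almost sure limit $f$ of additive functions satisfies
$$f(z)=\sum_jf(z_1^0,\ldots,z_j,\ldots,z_d^0)-(d-1)f(z^0)$$
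for almost all $(z,z^0)$, so it is additive. The square integrable additive functions thus form a closed space that contains $\mathcal H$ and every $f$ in A2. By hypothesis, the projection of $X_0$ onto this space lies in $\mathcal H$, so it equals $\eta$. ∎

The next lemma is a version of the determinant bound of Lai and Wei [13].

**Lemma 1.** *Let $\mathbf x_t=\rho_t(X_t,\mathbf b(Z_t))$ for all $t$, or $\mathbf x_t=\rho_t\mathbf b(Z_t)$ for all $t$, where $|\rho_t|\le1\{|W_t|\le M\}$. Then, on every sample path,*
$$\sum\mathbf x_t^\top\Big(\alpha\,\mathrm{Id}+\sum_{s=1}^{t-1}\mathbf x_s\mathbf x_s^\top\Big)^{-1}\mathbf x_t\le C\alpha.$$

*Proof.* Each term is at most $CM^2/\alpha\le1$, and $x\le2\log(1+x)$ on $[0,1]$. By the rank-one determinant formula, the sum is at most $2\log\det(\mathrm{Id}+H/\alpha)$, where $H=(\mathbf x_s^\top\mathbf x_t)_{s,t}$.

Write $H=H_1+H_2$, where $H_2$ comes from the frequencies $k\ge n^{1/4}$. Then $H_1$ has rank at most $CMn^{1/4}$ and trace at most $CnM^2$, while $\operatorname{tr}H_2\le dn\tau$. By concavity,
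$$\log\det(\mathrm{Id}+H/\alpha)\le\log\det(\mathrm{Id}+H_1/\alpha)+\operatorname{tr}H_2/\alpha\le CMn^{1/4}\log n+d\alpha.$$
Finally, $\alpha\ge n^{7/16}$ and $M\le\log n$. ∎

**Proof of Theorem 2.** Apply Lemma 1 to the increments of $G_t$. Each $t$ with $v_t<1$ and $|Y_t|\le2B$ contributes $B\alpha/n$ to the sum, so there are at most $Cn/B$ such times. Since $P(|W_0|>M)+P(|Y_0|>2B)\to0$, the first assertion follows.

Let $\gamma^0=(\beta,\mathbf c_m)$. By (4), $|\gamma^{0\top}\mathbf u_t|\le M^C\le B$, so the projection step does not increase the distance to $\gamma^0$. Put
$$D_t=(\gamma_t-\gamma^0)^\top G_t(\gamma_t-\gamma^0),\qquad r_t=1\{|W_t|\le M\}(\hat\mu_t-\mu_t),\qquad\chi_t=1\{|Y_t|\le2B\}.$$
Expanding the update gives
$$D_t\le D_{t-1}+v_t\chi_tr_t^2+20B^2v_tr_t\arctan\hat\epsilon_t+CB^4v_t^2\,\mathbf u_t^\top G_{t-1}^{-1}\mathbf u_t.$$
The last term is at most $CB^5\alpha/n$. The arctangent is increasing, with derivative at least $1/(10B^2)$ on $[-3B,3B]$. Therefore
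$$r_t\arctan\hat\epsilon_t\le r_t\arctan\epsilon_t-\chi_tr_t^2/(10B^2).$$
The variable $v_tr_t$ is bounded and $\mathcal F_t$-measurable. Taking expectations, using (5) and summing, we get
$$E\sum v_t\chi_tr_t^2\le\alpha\|\gamma^0\|^2+CB^5\alpha\le CB^5\alpha.$$
It remains to note that $\Delta_t^2\le v_t\chi_tr_t^2$. ∎

**Proof of Theorem 3.** We work with one coordinate until Step 6. If $J_t=1$ and $K_t=0$, then $\epsilon_t$ and $\hat\epsilon_t$ lie on the same side outside $[-M,M]$, where $\Psi_t$ is constant. Hence $w_t=\omega_t=0$ whenever $K_t=0$, and (7) gives, for $r=0,1$,
$$(1+|e_t|)\,|\Psi_t^{(r)}(\hat\epsilon_t)-\Psi_t^{(r)}(\epsilon_t)|\le M^C|\Delta_t|,\qquad|\Psi_t(\hat\epsilon_t)+w_t\Delta_t-\Psi_t(\epsilon_t)|\le M^C\Delta_t^2.\tag{12}$$
By Theorem 2, $M^CE\sum|\Delta_t|\le M^C(nB^5\alpha)^{1/2}=o(n)$.

*Step 1: bounds on every sample path.* Put $\mathcal E_t=S_t^\top A_t^{-1}S_t$ and $\lambda_t=\mathbf b_t^\top A_{t-1}^{-1}\mathbf b_t$. Then $\lambda_t\le C/\alpha$, and $\sum\lambda_t\le C\alpha$ by Lemma 1. Since $A_t\ge A_{t-1}$,
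$$\mathcal E_t\le\mathcal E_{t-1}+2\Lambda^{-1}w_t(X_t-e_t)+w_t^2\lambda_t.$$
Both $|w_t|$ and $|w_t(X_t-e_t)|$ are at most $M^C$. Summing, and using $\mathcal E_n\ge0$ for the second inequality, we obtain
$$\max_t\mathcal E_t\le M^CB\alpha,\qquad\sum w_te_t\le\sum w_tX_t+M^Cn/B.\tag{13}$$
For fixed $f\in\mathcal A$, the Cauchy–Schwarz inequality now gives
$$\Big|\sum w_tf(Z_t)\Big|=|S_n^\top\mathbf c_f|\le(\mathcal E_n\,\mathbf c_f^\top A_n\mathbf c_f)^{1/2}\le M^C(nB\alpha)^{1/2}=o(n).\tag{14}$$

*Step 2: the fit varies slowly.* From (6),
$$\theta_s-\theta_{s-1}=(\Lambda w_s-\theta_{s-1}^\top\mathbf b_s)A_s^{-1}\mathbf b_s.$$
The scalar factor is at most $\Lambda|w_s|+\Lambda(\mathcal E_{s-1}\lambda_s)^{1/2}\le M^C\Lambda\sqrt B$ in absolute value. Fix a lag $i$. For $t-i<s<t$ and large $n$, we have $A_{t-1}\le A_s+Ci\,\mathrm{Id}\le2A_s$. So
$$|\mathbf b_t^\top A_s^{-1}\mathbf b_s|\le(2\lambda_t\lambda_s)^{1/2}\le\lambda_t+\lambda_s.$$
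It follows that
$$\sum|(\theta_{t-1}-\theta_{t-i})^\top\mathbf b_t|\le iM^C\Lambda\sqrt B\,\alpha=iM^Cn/\sqrt B=o(n).\tag{15}$$

*Step 3: separating the present from the past.* Let $b_R$ be the infimum of $EI_0L_R(X_0-f(Z_0))$ over additive $f$. We show that
$$\liminf_{n\to\infty}\frac1n\sum EI_tL_R(e_t)\ge b_R.$$

Fix $\kappa>0$. Round $I_t$ to a finitely valued $\bar I_t\ge0$, and $X_t$ to a countably valued $\bar X_t$, so that
$$R^2E|I_0-\bar I_0|+2RE\bar I_0|X_0-\bar X_0|\le\kappa.$$
For any random variable $\xi$, rounding changes $EI_tL_R(X_t-\xi)$ by at most $\kappa$. Let $U_t=(\bar I_t,\bar X_t,Z_t)$, with law $\nu$, and let $U'\sim\nu$ be independent of the process.

Suppose $N$ is a null set for $(O_0,U')$. Consider the pairs $(o,z)$ such that $(o,x,z)\in N$ for some $x$ with $P\{(\bar I_0,\bar X_0)=x\,|\,Z_0=z\}>0$. By countability, they form a null set for $(O_0,Z')$. Hence $P\{(O_0,U_q)\in N\}\le\sigma_q$. The part of the law of $(O_0,U_q)$ that is absolutely continuous with respect to the law of $(O_0,U')$ therefore has mass at least $1-\sigma_q$. Call its density $h$, and put $\bar h(u)=Eh(O_0,u)$. Then $\bar h\le1$ almost everywhere, and $\int\bar h\,d\nu\ge1-\sigma_q$.

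For measurable $0\le F\le1$ and $t\ge0$, stationarity gives
$$EF(O_0,U_{t+q})\ge E\int F(O_0,u)h(O_t,u)\,\nu(du),$$
because $O_0$ is a function of $O_t$. By the ergodic theorem for each $u$ and dominated convergence, $k^{-1}\sum_{t=0}^{k-1}h(O_t,\cdot)\to\bar h$ in $L_1(P\otimes\nu)$. So there are numbers $r_k\to0$, not depending on $F$ or $s$, such that
$$\frac1k\sum_{i=q}^{q+k-1}EF(O_s,U_{s+i})\ge EF(O_s,U')-\sigma_q-r_k.\tag{16}$$

By (15) and the first assertion of Theorem 2, for each fixed $i$,
$$\frac1n\sum EI_tL_R(e_t)\ge\frac1n\sum_{s=1}^nE\,\bar I_{s+i}L_R\big(\bar X_{s+i}-\theta_s^\top\mathbf b(Z_{s+i})\big)-\kappa-o(1).$$
The function $\theta_s^\top\mathbf b(\cdot)$ is additive and is determined by $O_s$. Average over $i$ and apply (16). The lower limit of the left side is then at least
$$b_R-2\kappa-R^2\|\bar I_0\|_\infty(\sigma_q+r_k).$$
Let $k\to\infty$, take the infimum over $q$ using A1, and let $\kappa\to0$.

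*Step 4: removing the truncation.* Suppose $b_R<b<EI_0V_0^2$ for all $R$. Choose additive $f_k$ with $EI_0L_{2^k}(X_0-f_k(Z_0))\le b$. Put
$$N_k=\{|X_0-f_k(Z_0)|\ge2^k\},\qquad\xi_k=\{X_0-f_k(Z_0)\}1_{N_k^c}.$$
Then $P^*(N_k)\le C4^{-k}$ and $EI_0\xi_k^2\le b$. By weak compactness and Mazur's lemma, finite convex combinations of $\{\xi_i:i\ge k\}$ converge in $L_2(P^*)$, as $k\to\infty$, to some $\xi$ with $EI_0\xi^2\le b$.

Outside $\bigcup_{i\ge k}N_i$, the $k$th combination equals $X_0$ minus an additive function. So $X_0-\xi$ is a square integrable limit in probability of additive functions. By A2,
$$EI_0V_0^2=EI_0V_0X_0=EI_0V_0\xi\le(b\,EI_0V_0^2)^{1/2},$$
a contradiction. Together with Step 3, this proves (9).

*Step 5: convergence to the efficient score.* Write $\|\xi_t\|_n^2=n^{-1}\sum E\xi_t^2$. Fix $f\in\mathcal A$ and put $V_t^f=X_t-f(Z_t)$. By (12)–(14) and integration by parts,
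$$\frac1n\sum Ee_t\Psi_t'(\epsilon_t)\le\frac1n\sum EV_t^f\Psi_t'(\epsilon_t)+o(1)=-\frac1n\sum EV_t^f\Psi_t(\epsilon_t)\varphi_t(\epsilon_t)+o(1).$$
Combining this with (10) gives
$$\|\Psi_t(\epsilon_t)+V_t^f\varphi_t(\epsilon_t)\|_n^2\le EI_0(V_0^f)^2-EI_0V_0^2+o(1).$$
Letting $f\to\eta$ in $L_2(P^*)$, we conclude that
$$\|\Psi_t(\epsilon_t)+V_t\varphi_t(\epsilon_t)\|_n\to0.\tag{17}$$

*Step 6: the expansion.* For each coordinate, the definition of $\omega_t$ gives
$$\sum\omega_t\mathbf b_t=\alpha A_n^{-1}S_n,\qquad\sum(\omega_t-w_t)^2\le\mathcal E_n.$$
Use the second relation, then (12), and then the variance bound for bounded martingale differences. This yields
$$\hat{\mathcal I}=\frac1n\sum E_t\Psi_t'(\epsilon_t)X_t^\top+o_p(1)=-\frac1n\sum E_t\{\Psi_t(\epsilon_t)\varphi_t(\epsilon_t)\}X_t^\top+o_p(1).$$
By (17) and the Cauchy–Schwarz inequality, this equals $n^{-1}\sum I_tV_tX_t^\top+o_p(1)$, which tends to $\mathcal I$.

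Next, by (8),
$$n\hat{\mathcal I}(\tilde\beta-\beta)=\sum\Psi_t(\epsilon_t)+\sum\omega_tm(Z_t)+\sum(\omega_t-w_t)\Delta_t+\sum\{\Psi_t(\hat\epsilon_t)+w_t\Delta_t-\Psi_t(\epsilon_t)\}.$$
Each coordinate of the second sum is $\alpha\mathbf c_m^\top A_n^{-1}S_n$, which is bounded by $(\alpha\mathcal E_n)^{1/2}\|\mathbf c_m\|\le M^C\sqrt B\,\alpha$. By Theorem 2, (12) and (13), the third sum is $O_p(M^CB^3\alpha)$ and the fourth is $O_p(M^CB^5\alpha)$. All three are $o_p(\sqrt n)$, since $\alpha=\sqrt n/B^6$.

By (11), (17) and orthogonality of martingale differences, the first sum is $-\sum V_t\varphi_t(\epsilon_t)+o_p(\sqrt n)$. This proves (3). ∎

**Proof of Theorem 4.** Both choices of $\Psi_t$ satisfy (7), since $(1+|x|)|c_R(x)|\le R+R^2$. So (9) and (12)–(14) hold, and it remains to verify (10) and (11). We use that $\sum EI_t(1-J_t)=o(n)$, which follows from Theorem 2 and $EI_0<\infty$.

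*Case B2.* The function $\Psi_t$ is odd, so $E_t\Psi_t(\epsilon_t)=0$ and (11) holds.

For (10), we use the bound for exponential weights [2, Theorem 2.2]. With $N$ candidates, gains in $[-b,b]$ and rate $n^{-1/2}$, the cumulative weighted mean gain falls short of that of any candidate by at most $\sqrt n(\log N+b^2/2)$. Here $N,b\le M^C$, and $\Gamma_t$ is concave. Thus, for fixed $\psi\in\mathcal D$, a fixed integer $R$ and large $n$,
$$\sum\Gamma_t(\Psi_t)\ge\sum\Gamma_t(\Psi_t^{\psi,R})-M^C\sqrt n.$$
The first bound in (12) also holds for the candidates. So we may replace $\hat\epsilon_t$ by $\epsilon_t$ on both sides, at an expected cost of $o(n)$. The $t$th term on the right then has conditional mean at least
$$J_tL_R(e_t)\int(2\psi_t'-\psi_t^2)g_t\ge J_tI_tL_R(e_t)-R^2\int(\psi_t+\varphi_t)^2g_t.$$

Finite sums of products of members of $\mathcal D^\circ$ with indicators of boxes are dense in $L_2(\sigma(\epsilon_t)\vee\mathcal F_t)$, by a monotone class argument. Under B2, taking the odd part in $y$ is a contraction of this space that fixes $\varphi_t$. Hence, for fixed $R$, the stationary value of $E\int(\psi_t+\varphi_t)^2g_t$ can be made arbitrarily small with $\psi\in\mathcal D$. Now (10) follows from (9).

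*Case B1.* Let $\Omega_n$ be the event that at least $n_0/2$ residuals enter $\mathbb P_0$. The count in the proof of Theorem 2 gives $P(\Omega_n)\to1$, because $n/B=o(n_0)$. Put
$$\rho_n=1_{\Omega_n}\max\Big\{\Big|\mathbb P_0h-\int hg\Big|:\ h\in\{\psi,\psi',\psi^2\},\ \psi\in\mathcal D_n\Big\}.$$
Replace $\hat\epsilon_t$ by $\epsilon_t$ as in (12), and note that the $J_t\{h(\epsilon_t)-\int hg\}$ are martingale differences. This gives
$$E\rho_n\le M^Cn^{-1}\Big(E\sum|\Delta_t|+\sqrt n\Big)\le M^C(B^5\alpha/n)^{1/2}.$$

Write $\mathcal J(\psi)=\int(2\psi'-\psi^2)g$ and $j_n=\max_{\mathcal D_n}\mathcal J$. Then $0\le j_n\to I_0$. On $\Omega_n$ we have
$$\mathcal J(\check\psi)\ge j_n-6\rho_n,\qquad\Big|\int\hat\psi g\Big|\le\rho_n,\qquad\int\hat\psi^2g\le\int\check\psi^2g+\rho_n^2.$$
Since $\rho_n\le M^C$, it follows that $\mathcal J(\hat\psi)\ge j_n1_{\Omega_n}-M^C\rho_n$. For $t>n_0$ and $R\le M$,
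$$E_t\{2e_t\Psi_t'(\epsilon_t)-\Psi_t(\epsilon_t)^2\}\ge J_tL_M(e_t)\mathcal J(\hat\psi)\ge j_n1_{\Omega_n}J_tL_R(e_t)-M^C\rho_n.$$
So (10) follows from (9).

With probability tending to one, $\int\hat\psi'g\ge\mathcal J(\hat\psi)/2\ge I_0/4$, and then
$$\sum E_t\Psi_t(\epsilon_t)=\frac{\int\hat\psi g}{\int\hat\psi'g}\sum E_t\Psi_t'(\epsilon_t).$$
The last sum is $O_p\{M^C(nB^5\alpha)^{1/2}\}$. This follows from the martingale variance bound, (12), and (14) with $f=1$. The product is thus $O_p(M^CB^5\alpha)=o_p(\sqrt n)$, which is (11). ∎

**Proof of Theorem 5.** In each part, the parameter $\vartheta$ ranges over an open subset $\Theta$ of a complete metric space. The law $P_\vartheta^n$ of the sample is continuous in $\vartheta$ for the total variation distance $d_{TV}$. Hence $\vartheta\mapsto P_\vartheta^n\{\sqrt n(T_n-\beta)\in D\}$ is lower semicontinuous for open $D$.

Suppose $T_n$ is $\sqrt n$-consistent on $\Theta$. Then the closed sets
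$$\{\vartheta:\ P_\vartheta^n(\sqrt n|T_n-\beta|>N)\le1/10\text{ for all }n\ge N\},\qquad N=1,2,\ldots,$$
cover $\Theta$. By Baire's theorem, one of them contains a non-empty open set $\mathcal U$. Let $\vartheta\in\mathcal U$ and $n\ge N$, and let $\bar P$ be any mixture of laws from $\mathcal U$ whose coefficient is at distance $3N/\sqrt n$ from $\beta$. Then
$$d_{TV}(P_\vartheta^n,\bar P)\ge4/5.\tag{18}$$

*(a)* Let $\Theta$ consist of the triples $(\beta,m,Q)$. Here $m$ is continuous on $[0,1]$, with finite norm $\|m\|_a+\|m\|_\infty$, and is extended by constants. The design law $Q$ carries the metric $d_{TV}$. The condition $\mathcal I>0$ is open, since $\mathcal I=\inf_{|f|\le1}E(X-f(Z))^2$.

Fix $(\beta,m,Q)\in\mathcal U$. Choose $\rho\in(0,1)$ so that changes of size at most $\rho$ in all three coordinates stay in $\mathcal U$. Put $h=3N/\sqrt n$, with $n\ge N$ so large that $2h\le\rho^2$.

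Draw $(x_i,z_i)$, $1\le i\le L$, independently from $Q$. With $D_K(u)=\sum_{k=1}^Ka_k\cos(\pi ku)$, define
$$s(z)=\sum_{i=1}^Lx_i\,\frac{D_K(z-z_i)+D_K(z+z_i)}{D_K(0)}.$$
Then $\|s\|_a\le2L/D_K(0)^{1/2}$ and $\|s'\|_\infty\le2\pi LK$. Abel summation gives $|D_K(u)|\le a_1/|\sin(\pi u/2)|$, while $D_K(0)\to\infty$. So, almost surely as $K\to\infty$, we have $\|s\|_a\to0$, $\|s\|_\infty\to1$, $s(z_i)\to x_i$, and $s(z)\to0$ at all other points.

Divide $[0,1]$ into $K^2$ equal cells. Let $Q_i$ be $Q$ conditioned on $X=x_i$ and on $Z$ lying in the cell of $z_i$. The random parameter
$$\Big(\beta-h,\ \ m+hs/\rho,\ \ (1-\rho)Q+\rho L^{-1}\sum_iQ_i\Big)$$
lies in $\mathcal U$ with probability tending to one as $K\to\infty$.

Generate a sample from this parameter, and let $\zeta_t$ indicate that $W_t$ comes from one of the $Q_i$. Then $s(Z_t)-\zeta_tX_t\to0$ in probability as $K\to\infty$. With probability at least $1-n^2/L$, no index $i$ is used twice. Given labels without repetition, the $W_t$ are i.i.d. with law $Q$, because the $Q_i$ are independent with mean $Q$.

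Thus, as $K\to\infty$ and then $L\to\infty$, the mixture law approaches in total variation the law of $n$ independent copies of
$$W\sim Q,\qquad Y=X\beta+m(Z)+hX\xi+\epsilon,\qquad\xi=\zeta/\rho-1,$$
where $\zeta$ is an independent Bernoulli$(\rho)$ variable. The $\chi^2$-divergence of one such copy from $P_\vartheta^1$ is $E\exp(h^2\xi\xi')-1$, with $\xi'$ an independent copy of $\xi$. This is $O(n^{-2})$, since $\xi$ is bounded with mean zero. The distance between the product laws therefore tends to zero, which contradicts (18).

*(b)* Let $\Theta$ be the Fréchet space of pairs $(\beta,m)$ with smooth $m$. Let $r_k(z)=\pm1$ according to the $k$th binary digit of $z$. Choose smooth $f_k$ with $\int_0^1(f_k-r_k)^2\le k^{-2}$. Then choose increasing integers $n_k\ge2$ with $f_k/\sqrt{n_k}\to0$ in the Fréchet topology.

Let the $X_t$ be i.i.d. random signs. Independently, for each $k$, let $(\xi_{tk})_t$ be a stationary chain on $\{-1,1\}$ that changes sign with probability $n_k^{-2}$, these chains being mutually independent. Define $Z_t$ by
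$$r_k(Z_t)=X_t\xi_{tk},\qquad k\ge1.$$
Then $(X_t,Z_t)$ is a Markov chain with the stated marginal law. It is ergodic, also jointly with the errors, since a countable product of mixing shifts is mixing in the sense of ergodic theory.

Take $n=n_k$ and $h=3N/\sqrt n$, and compare $(\beta,m)\in\mathcal U$ with $(\beta+h,m-hf_k)$. The latter is in $\mathcal U$ for large $k$. The event $\{\xi_{tk}=1\text{ for }1\le t\le n\}$ has probability tending to $1/2$. On it, the squared distance between the two mean vectors is $h^2\sum(r_k-f_k)^2(Z_t)$, a variable with expectation at most $9N^2/k^2$. So the upper limit of the total variation distance is at most $1/2$, which contradicts (18).

*(c)* Let $\Theta$ be the Fréchet space of $\beta$ and smooth components. Suppose A2 fails for the first coordinate and a function $f$. Adding a suitable multiple of $f$ to $\eta_1$ gives a function $f^*$, a limit in probability of members of $\mathcal A$, with
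$$s^2:=E\{X_{01}-f^*(Z_0)\}^2<s_0^2:=\mathcal I_{11}.$$
Choose $f_k\in\mathcal A$ such that $D_k=\{|f_k-f^*|>1/k\}$ has $Q(D_k)\le2^{-k}$. Choose increasing integers $n_k$ such that the components of $f_k/\sqrt{n_k}$ tend to zero in the Fréchet topology.

Almost every $w$ lies in only finitely many $D_k$. On the set of such $w$, put $r(w)=\min\{1/n_k:w\in D_k\}$, with $r(w)=1$ if there is no such $k$. Let the chain stay at $w$ with probability $1-r(w)$, and otherwise draw a new state from the law proportional to $r\,dQ$. This is an aperiodic Harris chain with invariant law $Q$, so its stationary version is $\beta$-mixing. It visits $D_k$ by time $n_k$ with probability at most
$$Q(D_k)+n_k\int_{D_k}r\,dQ\le2^{1-k}.$$
By the ergodic theorem, $n_k^{-1}\sum_{t=1}^{n_k}\{X_{t1}-f_k(Z_t)\}^2\to s^2$ in probability.

Let $v$ be the first unit vector, and put $\vartheta_k=(\beta+v/\sqrt{n_k},\,m-f_k/\sqrt{n_k})$. With $\Phi$ the normal distribution function, we obtain for every $\vartheta$
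$$d_{TV}(P_\vartheta^{n_k},P_{\vartheta_k}^{n_k})\to1-2\Phi(-s/2).\tag{19}$$

Suppose $T_n$ has the stated limit law on all of $\Theta$. Choose $c\in(ss_0/2,\,s_0^2/2)$, and $\kappa$ with $\Phi(-c/s_0)<\kappa<\Phi(-s/2)$. Baire's theorem gives a non-empty open set $\mathcal U$ and an $N$ such that
$$P_\vartheta^n\{\pm\sqrt n\,v^\top\mathcal I(T_n-\beta)>c\}\le\kappa$$
for both signs, all $\vartheta\in\mathcal U$ and all $n\ge N$.

Fix $\vartheta\in\mathcal U$, and take $k$ so large that $\vartheta_k\in\mathcal U$ and $n_k\ge N$. The event $\{\sqrt{n_k}\,v^\top\mathcal I(T_{n_k}-\beta)>c\}$ has probability at most $\kappa$ under $\vartheta$. Under $\vartheta_k$ it has probability at least $1-\kappa$, because $c-s_0^2<-c$. The distance in (19) is therefore at least $1-2\kappa>1-2\Phi(-s/2)$, a contradiction. ∎
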